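\documentclass[12pt,a4paper,notitlepage]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mn}{\textnormal{M}}
\newcommand{\Arc}{\mathit{Arc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\term}[1]{\textit{\textbf{#1}}}

\title{Polytopality and shellability of quasi-arc complexes.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Wilson showed that the quasi-arc complex of the M\"obius strip is shellable. We prove that it is polytopal, by giving an explicit system of integer inequalities. We then pass to infinite complexes, and prove that the quasi-arc complex and the arc complex of every marked surface are shellable. The surface may be orientable or not, of any genus, and with or without punctures. In the unpunctured case we also place the quasi-arc complex in the boundary of a convex body, so that every quasi-triangulation is a facet.
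\end{abstract}

\tableofcontents

\section{Introduction}

The arcs on a marked surface form a simplicial complex under the relation of disjointness. Harer \cite{harer} used this arc complex to study mapping class groups, and Hatcher \cite{hatcher} showed that it is contractible apart from a few exceptions. For unpunctured orientable surfaces, Fomin, Shapiro and Thurston \cite{fst} identified it with the cluster complex of a cluster algebra. The arc complex of a polygon is dual to the associahedron. For most other surfaces it is not even locally finite.

On a non-orientable surface some arcs cannot be flipped to another arc. Dupont and Palesi \cite{quasi} repaired this by admitting one-sided closed curves, which leads to the quasi-arc complex $\Arc(S,M)$. Among their non-orientable surfaces, only the M\"obius strip $\Mn_n$ with $n$ marked points has a finite complex. Wilson \cite{wilson} proved that $\Arc(\Mn_n)$ is shellable, and hence a PL-sphere. He observed that it is polytopal for $n\leq 3$, and named the lack of a root system as the obstacle to going further.

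Since then, Panda \cite{panda} has shelled further finite arc complexes, and Gu\'eritaud and Panda \cite{gp} have realised finite arc complexes as subdivisions of cones of deformations. For the M\"obius strip their complex omits the one-sided curve and is a ball. Suthar \cite{suthar} has constructed a $g$-vector fan for $\Mn_n$, treating its dual as a combinatorial polytope. We know of no earlier proof of polytopality for all $n$, nor of shellability for general surfaces. Our first result settles the former. \newline

\noindent \textbf{Theorem.} (Theorem \ref{mobius}). \textit{For every $n\geq1$, $\Arc(\Mn_n)$ is the boundary complex of a simplicial polytope. Its dual is defined by explicit integer inequalities, which are invariant under the dihedral symmetries of $\Mn_n$.} \newline

Polytopal complexes are shellable by Bruggesser and Mani \cite{mani}, so this contains Wilson's theorem. The definition of shellability in \cite{wilson} also applies to countably infinite complexes, and our main result removes the restriction on the surface. Polytopality is here replaced by the notion of a convex realisation (Definition \ref{realisation}): the quasi-triangulations are vertices of a convex set which has one defining inequality for each quasi-arc. \newline

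\noindent \textbf{Main Theorem.} (Theorem \ref{Main}). \textit{For every marked surface $(S,M)$, the complex $\Arc(S,M)$ has a convex realisation and is shellable. The subcomplex spanned by the arcs is shellable too.} \newline

\noindent \textbf{Corollary.} (Corollaries \ref{body} and \ref{dichotomy}). \textit{$\Arc(S,M)$ is either contractible or the boundary complex of a simplicial polytope. If there are no punctures, it embeds in the boundary of a compact convex body so that every quasi-triangulation is a facet.} \newline

When the complex is infinite the body has other boundary points, which we do not describe. We do not know whether the dual can be chosen to be a locally finite polyhedron, and we do not treat tagged arcs.

Several known ideas enter the proofs. The inequalities for $\Mn_n$ combine Postnikov's description of the cyclohedron \cite{postnikov}, the halohedron of Devadoss, Heath and Vipismakul \cite{dhv}, and the thrackle triangulation of De Loera, Sturmfels and Thomas \cite{dst}. The general realisation adapts the secondary polytope of Gelfand, Kapranov and Zelevinsky \cite{gkz}. Joswig, L\"owe and Springborn \cite{jls} have built secondary polyhedra for punctured Riemann surfaces, but these involve only the finitely many Delaunay decompositions of a fixed metric. We reach every quasi-triangulation by using heights that are invariant only up to linear forms, as in the bending constructions of Mess \cite{mess}. For orientable surfaces, related fans and infinite polyhedra occur in the physics literature around \cite{afspt}, and we claim no priority for the existence of such polyhedra in that case. Our shelling is a variant of the line shellings of \cite{mani,kalai}. Its direction comes from the convex hull construction of Epstein and Penner \cite{ep}, so that moving backwards in the shelling is a version of Weeks' flip algorithm \cite{weeks}.

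Section \ref{complexes} sets up quasi-arc complexes for arbitrary marked surfaces. Section \ref{basics} gives the definitions concerning shellability and convexity, and then constructs the polytope for $\Mn_n$ by an elementary argument. The Main Theorem is proved in Section \ref{main section}, which does not depend on that construction.

\section{Quasi-arc complexes}
\label{complexes}

We follow \cite{quasi}, except that we allow punctures and unmarked boundary components. \newline

A \term{marked surface} $(S,M)$ is a compact connected surface $S$, possibly closed or non-orientable, with a finite non-empty subset $M$. Marked points in the interior are \term{punctures}, and boundary components without marked points are \term{holes}. We write $C_{n,0}$ for the cylinder with one hole and $n$ marked points on its other boundary component.

We require that $X:=S\setminus M$ carries a complete hyperbolic metric of finite area with geodesic boundary, and we fix such a metric. This excludes only the monogon, the digon, the once-punctured disc with unmarked boundary, the sphere with at most two punctures and the once-punctured projective plane. We also exclude the triangle and $C_{1,0}$, whose complexes are empty.

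\begin{defn}
An \term{arc} is a simple curve with endpoints in $M$ and otherwise disjoint from $M\cup\partial S$, which cuts out no unpunctured monogon and is not isotopic to a boundary segment. A \term{quasi-arc} is an arc or a one-sided simple closed curve in the interior of $X$. Both are taken up to isotopy. Two quasi-arcs are \term{compatible} if they have representatives that are disjoint in $X$.
\end{defn}

\begin{defn}
The simplices of the \term{quasi-arc complex} $\Arc(S,M)$ are the sets of pairwise compatible quasi-arcs. A maximal simplex is a \term{quasi-triangulation}, and it is a \term{triangulation} if it contains no closed curve. The \term{arc complex} $\Arc^\circ(S,M)$ is the subcomplex spanned by the arcs.
\end{defn}

We use the following standard facts. There are countably many quasi-arcs, and compatible sets have bounded size. Each quasi-arc has a unique geodesic representative, with which we identify it. Distinct quasi-arcs are compatible exactly when these geodesics are disjoint.

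The pieces obtained by cutting $X$ along a quasi-triangulation are its \term{tiles}. A tile homeomorphic to $C_{1,0}$ is called a \term{ring}.

\begin{lem}
\label{tiles}
Every tile of a quasi-triangulation $T$ is an ideal triangle or a ring. The closed side of a ring is either a hole, or a double cover of a closed curve in $T$.
\end{lem}

\begin{proof}
Cutting along one-sided curves does not disconnect a surface, so every tile has a marked point. By maximality a tile contains no quasi-arc of its own. In particular it is orientable, and the only orientable hyperbolic marked surfaces without arcs are the triangle and $C_{1,0}$. The second statement lists the only ways in which a closed side can arise.
\end{proof}

\begin{cor}
\label{rank}
All quasi-triangulations of $(S,M)$ have the same size $N$, called the \term{rank}. The rank of $\Mn_n$ is $n$.
\end{cor}

\begin{proof}
Every tile has area $\pi$, so the number $t$ of tiles is constant. Suppose there are $a$ arcs, $d$ closed curves, $e$ holes and $s$ boundary segments. Then there are $d+e$ rings, and counting non-compact sides gives $3t-2(d+e)=2a+s$. So $a+d$ is constant. For $\Mn_n$ we have $t=s=n$ and $e=0$.
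\end{proof}

Call $\gamma\in T$ \term{flippable} if $T\setminus\{\gamma\}$ lies in a second quasi-triangulation.

\begin{prop}
\label{flip}
If $\gamma\in T$ is flippable then the second quasi-triangulation is unique, and we denote it by $\mu_\gamma(T)$. A closed curve always flips to an arc. If $\gamma$ is not flippable, then either
\begin{enumerate}
\item[(i)] $\gamma$ is the folded side of a triangle forming a once-punctured monogon, or
\item[(ii)] $\gamma$ is an arc with a ring on each side.
\end{enumerate}
Neither case occurs when there are no punctures.
\end{prop}

\begin{proof}
Cut along $T\setminus\{\gamma\}$. The piece containing $\gamma$ is formed by gluing one or two tiles along $\gamma$. Two triangles give a quadrilateral, and a triangle and a ring give $C_{2,0}$. One triangle gives $\Mn_1$ or a once-punctured monogon. One ring, glued along its closed side, gives $\Mn_1$. Two rings give a sphere with two holes and one puncture. The quadrilateral, $C_{2,0}$ and $\Mn_1$ each contain exactly two quasi-arcs, and in $\Mn_1$ these are an arc and a closed curve. The other two surfaces are those in (i) and (ii).
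\end{proof}

\section{Shellability and polytopality}
\label{basics}

\subsection{Definitions and basic facts.}

Let $\Delta$ be a finite or countable simplicial complex whose maximal simplices all have $N\geq1$ vertices.

\begin{defn}
A \term{shelling} of $\Delta$ is a finite or infinite sequence $T_1,T_2,\dots$ listing each maximal simplex once, with the following property. Whenever $j<k$, there is $i<k$ with $|T_k\setminus T_i|=1$ and $T_j\cap T_k\subseteq T_i\cap T_k$.
\end{defn}

This is the form of the definition given in \cite[Prop.~3.5]{wilson}. Note that each maximal simplex has only finitely many predecessors.

\begin{defn}
\label{realisation}
A \term{convex realisation} of $\Delta$ consists of an $N$-dimensional real vector space $U$, an affine function $f_\gamma$ on $U$ for each vertex $\gamma$, and a point $\xi_T\in U$ for each maximal simplex $T$, such that:
\begin{itemize}
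\item[(R1)] $f_\gamma(\xi_T)\geq0$, with equality if and only if $\gamma\in T$;
\item[(R2)] for each $T$, the linear parts $b_\gamma$ of the $f_\gamma$ with $\gamma\in T$ form a basis of $U^*$.
\end{itemize}
\end{defn}

The next proposition explains the name.

\begin{prop}
\label{polar}
Suppose that $\Delta$ has a convex realisation, and that every simplex of codimension one lies in two maximal simplices. Then there are points $p_\gamma\in\R^N$ whose closed convex hull $Q$ is compact and $N$-dimensional, with the following property. For every maximal simplex $T$, the points $p_\gamma$ with $\gamma\in T$ are the vertices of a simplex which is a facet of $Q$ and contains no other $p_\delta$. If $\Delta$ is finite then $Q$ is a simplicial polytope with boundary complex $\Delta$.
\end{prop}

\begin{proof}
Let $P\subseteq U$ be the convex set on which every $f_\delta$ is non-negative. Fix $T$ and use the $f_\gamma$ with $\gamma\in T$ as affine coordinates. Then $\xi_T$ is the origin, and the points belonging to the $N$ neighbours of $T$ lie one on each positive axis. Hence $P$ has non-empty interior. Moreover, an affine function that is non-negative on $P$ and zero at $\xi_T$ is a non-negative combination of these coordinates.

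Translate $P$ so that $0$ is an interior point, and write $f_\delta=f_\delta(0)(1-p_\delta)$ with $p_\delta\in U^*$. Every $p_\delta$ is at most $1$ on a fixed neighbourhood of $0$, so $Q$ is compact. Every $q\in Q$ satisfies $q\leq1$ on $P$. If $q(\xi_T)=1$, then $1-q$ is a non-negative combination of the functions $1-p_\gamma$ with $\gamma\in T$, and evaluating at $0$ shows that the coefficients sum to $1$. So the supporting hyperplane $\{q:q(\xi_T)=1\}$ meets $Q$ exactly in the convex hull of these $p_\gamma$. They are linearly independent by (R2). By (R1) the remaining points are off the hyperplane, so $Q$ is $N$-dimensional.

If $\Delta$ is finite then $Q$ is a polytope, and a facet adjacent to a facet coming from $\Delta$ also comes from $\Delta$. The adjacency graph of the facets of a polytope is connected, so there are no others.
\end{proof}

\subsection{Polytopality of $\Arc(\Mn_n)$.}

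View $\Mn_n$ as the projective plane with an open round disc removed, and label the marked points cyclically by $\Z_n$. \newline

\noindent \textbf{\underline{Notation}:}
\begin{itemize}
\item An \term{interval} is a subset $\{i+1,\dots,i+k\}$ of $\Z_n$ with $1\leq k\leq n$.
\item For $I=\{i+1,\dots,i+k\}$ with $k<n$, let $\gamma_I$ be the arc that runs beside the boundary from $i$ to $i+k+1$ and cuts off the points of $I$. For $I=\Z_n$, let $\gamma_I$ be the one-sided curve.
\item For an unordered pair $i,j\in\Z_n$, let $(i,j)$ be the part of the projective line through $i$ and $j$ that lies outside the disc. When $i=j$ we use the tangent line. These are the crosscap arcs of \cite{wilson}.
\item For $J\subseteq\Z_n$ and $y\in\R^n$, put $y(J):=\sum_{k\in J}y_k$, and let $z(J)$ be the number of intervals contained in $J$. Thus $z(I)=\binom{|I|+1}{2}$ for an interval $I\neq\Z_n$, and $z(\Z_n)=n^2-n+1$.
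\item For integers with $|i-j|\leq n$, put $w(i,j):=|i-j|\,(n-|i-j|)$. This depends only on the residues of $i$ and $j$.
\end{itemize}

The quasi-arcs $\gamma_I$ and $(i,j)$ are pairwise distinct. They can be drawn disjointly in the following situations.
\begin{itemize}
\item[(C1)] $\gamma_I$ and $\gamma_J$, if $I$ and $J$ are nested or $I\cup J$ is not an interval.
\item[(C2)] $\gamma_I$ and $(i,j)$, if $i,j\notin I$.
\item[(C3)] $(i,j)$ and $(k,l)$, if the closed chords $ij$ and $kl$ of the disc meet. Here the chord $ii$ is a point.
\end{itemize}
For (C1) and (C2), draw the arcs $\gamma_I$ close to the boundary. For (C3), note that the only common point of the two lines lies in the closed disc.

\begin{thm}
\label{mobius}
For $n\geq1$, let $P_n\subset\R^n$ be defined by
\begin{align}
y(I)&\geq z(I) &&\text{for every interval } I, \label{eqI}\\
y_i+y_j&\leq 3n^2-w(i,j) &&\text{for } 1\leq i\leq j\leq n. \label{eqij}
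\end{align}
Then $P_n$ is a simple $n$-dimensional polytope, and the boundary complex of its dual is $\Arc(\Mn_n)$. The facet \eqref{eqI} corresponds to $\gamma_I$, and the facet \eqref{eqij} to $(i,j)$. The dihedral group of $\Z_n$ acts on $P_n$ by permuting coordinates.
\end{thm}

\begin{proof}
The symmetry is visible in the inequalities. The set $P_n$ contains $(n,\dots,n)$, and it is bounded because $1\leq y_i\leq\frac32n^2$. Summing \eqref{eqI} over the maximal intervals in $J$ shows that $y(J)\geq z(J)$ on $P_n$ for every subset $J$.

\begin{claim}
\label{tight}
If two of the inequalities are tight at the same point $y\in P_n$, then the corresponding quasi-arcs are compatible.
\end{claim}

\noindent\textit{Proof of Claim \ref{tight}.} We show that the two inequalities cannot both be tight when the relevant condition (C1), (C2) or (C3) fails.

Suppose $I$ and $J$ are not nested and $I\cup J$ is an interval. This interval is contained in neither $I$ nor $J$, so
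\[
y(I)+y(J)=y(I\cup J)+y(I\cap J)\geq z(I\cup J)+z(I\cap J)>z(I)+z(J).
\]

Suppose $i\in I$ and $y(I)=z(I)$. Then $y_i\leq z(I)\leq n^2$. Since $w(i,j)\leq n^2/4$, for every $j$ we get
\[
y_i+y_j\leq\tfrac52n^2<3n^2-w(i,j).
\]

Finally suppose the chords $ij$ and $kl$ are disjoint. We may choose integer representatives with $i\leq j<k\leq l<i+n$. Expanding gives
\[
w(i,k)+w(j,l)-w(i,j)-w(k,l)=2(k-j)(n+i-l)>0.
\]
The inequalities for $(i,k)$ and $(j,l)$ therefore imply
\[
y_i+y_j+y_k+y_l<6n^2-w(i,j)-w(k,l).
\]
This proves Claim \ref{tight}. \newline

At a vertex of $P_n$ at least $n$ inequalities are tight. By Claim \ref{tight} and Corollary \ref{rank}, exactly $n$ are tight and they form a quasi-triangulation. So $P_n$ is simple and $n$-dimensional, and its vertices inject into the set of quasi-triangulations. The $n$ edges at a vertex give all $n$ flips of its quasi-triangulation. Any two quasi-triangulations of $\Mn_n$ are joined by flips \cite[Prop.~2.12]{quasi}, so all of them occur. The vertex-facet incidences of $P_n$ are therefore the incidences between quasi-triangulations and quasi-arcs.
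\end{proof}

For example, $P_2$ is the hexagon with vertices $(1,2)$, $(2,1)$, $(6,1)$, $(6,5)$, $(5,6)$ and $(1,6)$.

\section{Main Theorem}
\label{main section}

From now on $(S,M)$ is an arbitrary marked surface, of rank $N$. A polytope is shelled by ordering the vertices of its dual along a linear form. For an infinite complex this order need not be a sequence, so we first isolate what is required of the linear form. We then construct the realisation, and finally exhibit a suitable form.

\subsection{Reducing the problem to descending flips.}
\label{reduce}

Suppose that $\Arc(S,M)$ has a convex realisation, and let $h_0,\dots,h_m$ span $U^*$. Order $\R^{m+1}$ lexicographically and put
\[
\Phi(T):=\big(h_0(\xi_T),\dots,h_m(\xi_T)\big).
\]
By (R1), $\Phi$ is injective. By (R2), each $h\in U^*$ has a unique expansion $h=\sum_{\gamma\in T}c_\gamma(T,h)\,b_\gamma$. For $\gamma\in T$ the vector
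\[
\mathbf{c}_\gamma(T):=\big(c_\gamma(T,h_0),\dots,c_\gamma(T,h_m)\big)
\]
is non-zero, because the $h_i$ span. Since $b_\gamma(\xi_{T'}-\xi_T)=f_\gamma(\xi_{T'})$ for $\gamma\in T$, any two quasi-triangulations satisfy
\begin{equation}
\label{difference}
\Phi(T')-\Phi(T)=\sum_{\gamma\in T\setminus T'}f_\gamma(\xi_{T'})\,\mathbf{c}_\gamma(T),
\end{equation}
and all the coefficients $f_\gamma(\xi_{T'})$ in this sum are positive.

\begin{defn}
Let $R(T)$ be the set of $\gamma\in T$ with $\mathbf{c}_\gamma(T)<0$. A flip $T\to\mu_\gamma(T)$ with $\gamma\in R(T)$ is a \term{descent}.
\end{defn}

By \eqref{difference}, a flip is a descent if and only if it decreases $\Phi$.

\begin{lem}
\label{criterion}
Suppose that, for every $T$, all elements of $R(T)$ are flippable. Suppose also that there is no infinite sequence of consecutive descents. Then the quasi-triangulations can be listed in a sequence with the following property: if $T'$ precedes $T$, there is $\gamma\in R(T)\setminus T'$, and $\mu_\gamma(T)$ precedes $T$. In particular, $\Arc(S,M)$ is shellable.
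\end{lem}

\begin{proof}
Enumerate the quasi-triangulations arbitrarily. Let $E_k$ be the set of those that can be reached from one of the first $k$ by zero or more descents. At most $N$ descents start at any $T$, so $E_k$ is finite by K\"onig's lemma. List $E_1$, then $E_2\setminus E_1$, and so on, each in increasing order of $\Phi$. In the resulting sequence every descent leads to an earlier term.

\begin{claim}
\label{reach}
If $R(T)\subseteq T'$, then $T$ can be reached from $T'$ by descents.
\end{claim}

\noindent\textit{Proof of Claim \ref{reach}.} Starting from $T'$, perform descents at quasi-arcs outside $R(T)$ for as long as possible. The process stops at some $T''$ with
\[
R(T'')\subseteq R(T)\subseteq T\cap T''.
\]
Suppose $T''\neq T$. Every $\gamma\in T\setminus T''$ has $\mathbf{c}_\gamma(T)>0$, so $\Phi(T'')>\Phi(T)$ by \eqref{difference}. Every $\gamma\in T''\setminus T$ has $\mathbf{c}_\gamma(T'')>0$, so also $\Phi(T)>\Phi(T'')$. This contradiction proves Claim \ref{reach}. \newline

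If $T'$ precedes $T$, then $T$ cannot be reached from $T'$, so there is $\gamma\in R(T)\setminus T'$. Then $\mu_\gamma(T)$ precedes $T$ and contains $T\cap T'$.
\end{proof}

\subsection{A convex realisation of $\Arc(S,M)$.}

We use the hyperboloid model $\mathbb{H}=\{x\in\R^3:\ip xx=-1,\ x_3>0\}$, where $\ip xy=x_1y_1+x_2y_2-x_3y_3$. See \cite{penner} for background. The universal cover of $X$ is a closed convex set $\Omega\subseteq\mathbb{H}$, and the deck group $\Gamma$ acts by linear maps preserving the form. \newline

\noindent \textbf{\underline{Notation}:}
\begin{itemize}
\item Choose small open horocyclic neighbourhoods of the marked points, with disjoint closures. Their complement $X_0\subseteq X$ is compact.
\item Each lift of one of these neighbourhoods has the form $\{x\in\Omega:-\ip xv<1\}$ for a unique vector $v$ in the positive light cone. Let $V$ be the $\Gamma$-invariant set of these vectors.
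\item Let $K$ be the intersection of $\Omega$ with a closed disc, so large that the part of $\Omega$ in the open disc projects onto a set containing $X_0$.
\item Fix a point $o\in\Omega$ that lies on no lift of any quasi-arc.
\end{itemize}

Any three elements of $V$ are linearly independent. Their directions have trivial or parabolic stabilisers, so none is an endpoint of a lift of a closed geodesic. A lift of an arc joins two elements of $V$. The lifts of any one quasi-arc are disjoint and locally finite in $\Omega$.

A lift of a triangular tile has three vertices in $V$. A lift of a ring is bounded by a lift $A$ of a closed geodesic, its \term{axis}, and by the geodesics from $g^kv$ to $g^{k+1}v$ for $k\in\Z$. Here $v\in V$, and $g\in\Gamma$ is a translation along $A$. The vertices $g^kv$ converge in direction to the two ends of $A$. Hence, in a lifted tile of either kind, every point not on an axis is a non-negative combination of finitely many vertices.

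All functions on $\Omega\cup V$ below are extended to positive multiples by homogeneity of degree one. A function is \term{linear on a lifted tile} if it agrees with a linear form on that tile and at its vertices.

\begin{defn}
A function $h:V\to\R$ is a \term{height} if:
\begin{itemize}
\item[(H1)] for each $g\in\Gamma$, the function $h\circ g-h$ is the restriction of a linear form;
\item[(H2)] for each lift $A$ of a hole, there is a linear form $\ell$ such that $h-\ell$ is invariant under the stabiliser of $A$.
\end{itemize}
Let $W$ be the vector space of heights modulo linear forms.
\end{defn}

\begin{rmk}
\label{glide}
The conclusion of (H2) holds automatically when $A$ is a lift of a one-sided curve. The stabiliser of $A$ is then generated by a glide reflection $g_0$, with eigenvalues $\lambda,\lambda^{-1},-1$ for some $\lambda>1$. As $1$ is not an eigenvalue, (H1) lets us solve $\ell\circ g_0-\ell=h\circ g_0-h$ for $\ell$.
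\end{rmk}

\begin{lem}
\label{interpolate}
Let $h$ be a height and $T$ a quasi-triangulation. There is a unique function $h_T$ on $\Omega\cup V$ that extends $h$ and is linear on each lifted tile of $T$. It is continuous on $\Omega$ and depends linearly on $h$. For $g\in\Gamma$, the function $h_T\circ g-h_T$ is the linear form $h\circ g-h$.
\end{lem}

\begin{proof}
The vertices of a lifted tile span $\R^3$, which gives uniqueness. On a triangle, existence is clear. Consider a ring with axis $A$ and vertices $g^kv$. Let $\nu$ be a unit normal to the plane of $A$, so that $g\nu=\nu$, and take $\ell$ from (H2) or Remark \ref{glide}. The function $h-\ell$ takes a single value $\kappa$ at the vertices. So the linear form
\begin{equation}
\label{ringform}
x\longmapsto \ell(x)+\kappa\,\frac{\ip\nu x}{\ip\nu v}
\end{equation}
agrees with $h$ at all of them.

The forms on the two sides of a lifted arc agree at its two endpoints, and hence along it. The forms on the two sides of a lifted closed curve both restrict to $\ell$ on it. So they glue to a continuous function. The remaining statements follow from uniqueness.
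\end{proof}

Let $L$ be a lift of $\gamma\in T$, with unit normal $\nu$. Let $\ell_+$ and $\ell_-$ be the linear forms of $h_T$ on the adjacent tiles where $\ip\nu\cdot$ is positive and negative respectively. They agree on $L$, so
\begin{equation}
\label{bend}
\ell_+-\ell_-=c\,\ip\nu\cdot
\end{equation}
for some $c\in\R$. This number does not depend on the sign of $\nu$. By the last part of Lemma \ref{interpolate}, it does not depend on the lift $L$. We call it the \term{bending} of $h_T$ along $\gamma$.

\begin{defn}
Let $\delta$ be a quasi-arc. For each lift $L$ of $\delta$, let $\nu_L$ be the unit normal with $\ip{\nu_L}o<0$. For $x\in\Omega\cup V$ put
\[
B_\delta(x):=\sum_L\max\big(0,\ip{\nu_L}x\big).
\]
\end{defn}

\begin{lem}
\label{Bheight}
The sum is finite at every point, and $B_\delta$ is continuous on $\Omega$. Its restriction to $V$ is a height.
\end{lem}

\begin{proof}
Only the lifts strictly separating $o$ from $x$ contribute, so the sum is locally finite on $\Omega$. Let $v\in V$. A small enough neighbourhood of the corresponding marked point meets $\delta$ only in rays ending at that point. So, outside a compact initial segment, the ray from $o$ to $v$ meets only lifts that end at $v$. These contribute $0$, and hence the sum at $v$ is finite.

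Moving the base point changes the sign of finitely many $\nu_L$. Since $\max(0,t)-\max(0,-t)=t$, this changes $B_\delta$ by a linear form. The function $B_\delta\circ g$ is the one defined by the base point $g^{-1}o$, which gives (H1). If $A$ is a lift of a hole, move the base point onto $A$. No lift of $\delta$ meets $A$, so the resulting function is invariant under the stabiliser of $A$. This gives (H2).
\end{proof}

Write $b_\delta\in W$ for the class of this height.

\begin{lem}
\label{basis}
For every quasi-triangulation $T$, the classes $b_\gamma$ with $\gamma\in T$ form a basis of $W$. The coefficient $c_\gamma(T,h)$ of $b_\gamma$ in the class of $h$ is the bending of $h_T$ along $\gamma$.
\end{lem}

\begin{proof}
For $\gamma\in T$, the function $B_\gamma$ is linear on each lifted tile, so $(B_\gamma)_T=B_\gamma$. Its bending is $1$ along $\gamma$ and $0$ along the rest of $T$. If $h_T$ has no bending, then it is given by the same linear form on all tiles, so $h$ is zero in $W$. Bending therefore defines an isomorphism $W\to\R^T$ that sends the $b_\gamma$ to the standard basis.
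\end{proof}

\begin{lem}
\label{gap}
The function $D_{T,\delta}:=(B_\delta)_T-B_\delta$ is non-negative on $\Omega$. It is identically zero if $\delta\in T$. If $\delta\notin T$, then its integral over $K$ with respect to hyperbolic area is positive.
\end{lem}

\begin{proof}
Let $x=\sum a_iv_i$ be a non-negative combination of vertices of one lifted tile. Each summand of $B_\delta$ is convex and homogeneous, so
\[
B_\delta(x)\leq\sum a_iB_\delta(v_i)=(B_\delta)_T(x).
\]
This covers all points off the axes, and on the axes the inequality follows by continuity. The case $\delta\in T$ was noted in the previous proof.

Suppose $\delta\notin T$. No complete geodesic lies in a horoball, so $\delta$ meets $X_0$. Hence some lift $L$ of $\delta$ meets the interior of $K$. The lifts of $T$ meet $L$ in a discrete set, so we can choose $x\in L$ interior both to $K$ and to a lifted tile. On the cone over this tile $D_{T,\delta}$ is concave and non-negative. If it vanished at the interior point $x$, it would vanish on the whole tile, and $B_\delta$ would be linear near $x$. But near $x$, the function $B_\delta$ is the sum of a linear form and $\max(0,\ip{\nu_L}\cdot)$. Hence $D_{T,\delta}(x)>0$, and the integral is positive.
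\end{proof}

\begin{prop}
\label{convex}
$\Arc(S,M)$ has a convex realisation in $U=W^*$, in which the linear part of $f_\delta$ is $b_\delta$.
\end{prop}

\begin{proof}
Fix a quasi-triangulation $T_*$ and define
\[
\xi_T(h):=\int_K\big(h_T-h_{T_*}\big),\qquad f_\delta(\xi):=\xi(b_\delta)+\int_K D_{T_*,\delta}.
\]
The first expression is linear in $h$ and vanishes on linear forms, so $\xi_T\in W^*$. We have
\[
f_\delta(\xi_T)=\int_K\big((B_\delta)_T-(B_\delta)_{T_*}\big)+\int_K\big((B_\delta)_{T_*}-B_\delta\big)=\int_KD_{T,\delta}.
\]
So (R1) is Lemma \ref{gap}, and (R2) is Lemma \ref{basis}.
\end{proof}

\subsection{Termination of descents.}

We apply Section \ref{reduce} to this realisation. Let $h_0$ be the constant height $-1$, and let $h_1,\dots,h_N$ be any basis of $W$. The role of $h_1,\dots,h_N$ is only to break ties. Put
\[
u_T:=-(h_0)_T.
\]
This function is $\Gamma$-invariant and equals $1$ on $V$. On a lifted ring it equals $\ip\nu x/\ip\nu v$, by \eqref{ringform} with $\ell=0$.

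\begin{lem}
\label{signs}
Let $\gamma\in T$.
\begin{enumerate}
\item[(a)] If $\gamma$ is a closed curve, then $c_\gamma(T,h_0)<0$, so $\gamma\in R(T)$.
\item[(b)] If $\gamma$ is not flippable, then $c_\gamma(T,h_0)>0$, so $\gamma\notin R(T)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The two rings adjacent to a lift of $\gamma$ are exchanged by a glide reflection. On their union $-u_T(x)=-|\ip\nu x|/|\ip\nu v|$, which has negative bending.

(b) Let $\tau_1$ and $\tau_2$ be the tiles adjacent to a lift $L$ of $\gamma$, and let $\ell_1$ and $\ell_2$ be the linear forms of $u_T$ on them. By \eqref{bend}, it suffices to find a point strictly on the $\tau_2$ side of $L$ at which $\ell_1>\ell_2$. We go through the two cases of Proposition \ref{flip}.

In case (i) the tiles have vertices $p,v,gv$ and $p,gv,g^2v$, where $g$ is parabolic and fixes $p\in V$. As $g$ is unipotent, $g^2v-2gv+v=tp$ for some $t\in\R$. Pairing with $gv$ gives $2\ip v{gv}=t\ip p{gv}$. Both products are negative, so $t>0$. Hence
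\[
\ell_1(g^2v)=2-1+t>1=\ell_2(g^2v).
\]

In case (ii) both tiles are rings. The form $\ell_1$ is positive on the open half-plane that is bounded by the axis of $\tau_1$ and contains $L$. This half-plane contains the axis of $\tau_2$, on which $\ell_2$ vanishes.
\end{proof}

\begin{lem}
\label{monotone}
Let $T\to T'=\mu_\gamma(T)$ be a descent. Then $u_{T'}\geq u_T$, and the new quasi-arc $\gamma'\in T'$ is an arc.
\end{lem}

\begin{proof}
On $V$, the height $h_0$ equals $\sum_{\beta\in T}c_\beta(T,h_0)B_\beta$ plus a linear form. Interpolating with respect to $T'$ and to $T$ gives
\[
u_T-u_{T'}=\sum_{\beta\in T}c_\beta(T,h_0)\,D_{T',\beta}=c_\gamma(T,h_0)\,D_{T',\gamma}.
\]
Since $\mathbf{c}_\gamma(T)<0$, its first entry $c_\gamma(T,h_0)$ is at most $0$. So $u_{T'}\geq u_T$ by Lemma \ref{gap}.

If $\gamma'$ were closed, then $T'\to T$ would be a descent by Lemma \ref{signs}(a). This is impossible, because descents decrease $\Phi$.
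\end{proof}

\begin{lem}
\label{finite}
Fix $T$. Among the arcs disjoint from the closed curves of $T$, only finitely many have a lift whose endpoints $v,v'\in V$ satisfy $u_T(v+v')\leq2$.
\end{lem}

\begin{proof}
The main point is the following uniform bound.

\begin{claim}
\label{lower}
There is $\varepsilon>0$ such that $u_T\geq\varepsilon$ on every lift $L$ of every arc disjoint from the closed curves of $T$.
\end{claim}

\noindent\textit{Proof of Claim \ref{lower}.} There are finitely many $\Gamma$-orbits of lifted tiles, so it suffices to find a bound on each lifted tile that is independent of $L$.

On a triangle, write $x=\sum a_iv_i$ with $a_i\geq0$. Then $u_T(x)=\sum a_i$, and
\[
1=-\ip xx\leq u_T(x)^2\,\max_{i,j}\big(-\ip{v_i}{v_j}\big).
\]

On a ring with axis $A$, the value $u_T(x)$ is a fixed positive multiple of $\sinh\operatorname{dist}(x,A)$. So we must bound $\operatorname{dist}(L,A)$ from below. Pass to the upper half-plane, with $A$ the imaginary axis and the translation $g$ of the ring acting as multiplication by $\lambda>1$. The geodesic $L$ neither meets $A$ nor shares an endpoint with it. After a reflection we may assume that its endpoints are $0<s<t$. The arc is simple, so $L$ does not cross $gL$, which forces $t\leq\lambda s$. Therefore
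\[
\cosh\operatorname{dist}(L,A)=\frac{t+s}{t-s}\geq\frac{\lambda+1}{\lambda-1}>1.
\]
This proves Claim \ref{lower}. \newline

The point $(v+v')/\sqrt{-2\ip v{v'}}$ lies on the lift joining $v$ and $v'$. So $u_T(v+v')\leq2$ implies $-\ip v{v'}\leq2/\varepsilon^2$. The length of this lift between the horoballs at $v$ and $v'$ is $\log(-\ip v{v'}/2)$, and is thus bounded. Translating by $\Gamma$, we may assume that the lift leaves the horoball at $v$ at a point of $K$. Then the lifted neighbourhoods at $v$ and $v'$ both meet a fixed compact subset of $\Omega$. These neighbourhoods form a locally finite family, so there are finitely many choices for $v$ and $v'$.
\end{proof}

\begin{prop}
\label{terminate}
There is no infinite sequence of consecutive descents.
\end{prop}

\begin{proof}
Suppose that $T_1\to T_2\to\cdots$ is such a sequence. Its terms are distinct, because $\Phi$ decreases. By Lemma \ref{monotone} no closed curve is ever created. After discarding finitely many terms, we may therefore assume that all the $T_k$ contain the same closed curves.

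Let $v,v'$ be the endpoints of a lift of an arc of $T_k$. By Lemma \ref{monotone},
\[
u_{T_1}(v+v')\leq u_{T_k}(v+v')=u_{T_k}(v)+u_{T_k}(v')=2.
\]
By Lemma \ref{finite}, only finitely many arcs occur in the whole sequence. So there are only finitely many distinct $T_k$, a contradiction.
\end{proof}

\subsection{Proof of Main Theorem.}

\begin{thm}[Main Theorem]
\label{Main}
For every marked surface $(S,M)$, the complex $\Arc(S,M)$ has a convex realisation and is shellable. The arc complex $\Arc^\circ(S,M)$ is shellable too.
\end{thm}

\begin{proof}
The realisation is given by Proposition \ref{convex}. Lemma \ref{signs}(b) and Proposition \ref{terminate} verify the hypotheses of Lemma \ref{criterion}, so $\Arc(S,M)$ is shellable.

Every closed curve in a quasi-triangulation flips to an arc, so the maximal simplices of $\Arc^\circ(S,M)$ are exactly the triangulations. By Lemma \ref{monotone}, a descent from a triangulation leads to a triangulation. Hence the sequence of Lemma \ref{criterion}, restricted to the triangulations, is a shelling of $\Arc^\circ(S,M)$.
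\end{proof}

\begin{cor}
\label{body}
If $(S,M)$ has no punctures, then $\Arc(S,M)$ embeds in the boundary of a compact convex body in $\R^N$ so that every quasi-triangulation is a facet. If the complex is finite, the body is a simplicial polytope with boundary complex $\Arc(S,M)$.
\end{cor}

\begin{proof}
Every quasi-arc of every quasi-triangulation is flippable by Proposition \ref{flip}. Now apply Theorem \ref{Main} and Proposition \ref{polar}.
\end{proof}

\begin{cor}
\label{dichotomy}
For every marked surface, $\Arc(S,M)$ is either contractible or the boundary complex of a simplicial polytope.
\end{cor}

\begin{proof}
Take a shelling $T_1,T_2,\dots$. For $k\geq2$, the simplex $T_k$ meets the union of its predecessors in a non-empty collection of its codimension one faces. If this is never the whole boundary of $T_k$, then every finite stage is contractible, and so is their union.

Otherwise, the first stage at which the whole boundary occurs is homotopy equivalent to an $(N-1)$-sphere. It carries a non-zero reduced $(N-1)$-cycle with coefficients in $\Z/2$. Each simplex of codimension one lies in at most two maximal simplices. So if $T$ is in the support of the cycle, every $\gamma\in T$ is flippable and $\mu_\gamma(T)$ is in the support as well. The shelling shows that any two quasi-triangulations are joined by flips, so this finite support contains all of them. Proposition \ref{polar} now applies.
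\end{proof}

\end{document}
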